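# A short proof that weighted simplicial and weighted singular homology agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Wu and Yu proved that the weighted singular homology of a weighted polyhedron is isomorphic to the weighted simplicial homology of any divisibly weighted triangulation. We give a short proof. The weighted boundary is the ordinary boundary conjugated by a diagonal matrix, so it suffices to compare ordinary homology on the sublevel sets of the weight. The proof treats ascending and descending weights together and does not need the triangulation to be divisibly weighted.

## 1. The theorem

### Definitions

We use the definitions of Dawson [D] and Wei–Wu–Yu [WWY], with one change of notation: *we replace each descending weight by its reciprocal*. Weights then lie in

$$P=\{1,2,3,\dots\}\ \text{(ascending type)}\qquad\text{or}\qquad P=\{1,\tfrac12,\tfrac13,\dots\}\ \text{(descending type)}.$$

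Write $a\mid b$ if $b/a\in\mathbb Z$. In this partial order every finite nonempty subset of $P$ has a least upper bound, written lcm. In the descending case it is the reciprocal of the gcd of the denominators. The definitions for the two types now coincide, and we fix either choice of $P$.

A *weighted simplicial complex* is a simplicial complex $K$ with a function $\mu$ from its simplices to $P$ such that $\mu(\tau)\mid\mu(\sigma)$ whenever $\tau$ is a face of $\sigma$. The complex may be infinite, and $|K|$ has the usual weak topology. Fix a total order on the vertices. The *weighted simplicial homology* $H_*(K,\partial^\mu)$ is the homology of the integral simplicial chains with boundary

$$\partial^\mu\sigma=\sum_j(-1)^j\,\frac{\mu(\sigma)}{\mu(\partial_j\sigma)}\,\partial_j\sigma. \tag{1}$$

Let $X$ be a space and $\lambda:X\to P$ a function. We call $(K,\mu)$ a *weighted triangulation* of the *weighted polyhedron* $(X,\lambda)$ if $X$ is identified with $|K|$ so that $\lambda=\mu(\sigma)$ on the interior of each simplex $\sigma$. It is *divisibly weighted* if, for each simplex, the vertex weights are pairwise comparable under $\mid$ and the largest is the weight of the simplex.

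A *weighted singular $n$-simplex* is a tuple $s=(\theta;a_0,\dots,a_n)$, where $\theta:\Delta^n\to X$ is continuous, the *labels* $a_i\in P$ are pairwise comparable under $\mid$, and

$$\lambda(\theta(t))\ \big|\ \max\{a_i: t_i>0\}\qquad\text{for all }t=(t_0,\dots,t_n)\in\Delta^n. \tag{2}$$

In the language of [WWY], this is a W-continuous map from a divisibly weighted simplex. The weight of $s$ is $\max_i a_i$. The face $\partial_js$ is obtained by restricting $\theta$ to the $j$-th face and deleting $a_j$. Formula (1), with these weights, defines the *weighted singular chain complex*. Its homology is $\mathcal H^W_*(X,\lambda)$.

**Theorem.** *Let $(K,\mu)$ be any weighted triangulation of $(X,\lambda)$.*

**(a)** *The weighted simplicial chain complex of $(K,\mu)$ is chain homotopy equivalent to the weighted singular chain complex of $(X,\lambda)$. Hence*

$$H_*(K,\partial^\mu)\cong\mathcal H^W_*(X,\lambda),$$

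*and $H_*(K,\partial^\mu)$ is independent of the triangulation.*

**(b)** *If $(K,\mu)$ is divisibly weighted, such an equivalence is given by*

$$\Xi:\ \sigma=[v_0,\dots,v_n]\ \longmapsto\ (\chi_\sigma;\mu(v_0),\dots,\mu(v_n)),$$

*where $\chi_\sigma:\Delta^n\to X$ is the characteristic map of $\sigma$.*

### Previous proofs

For divisibly weighted triangulations, the isomorphism, the independence of the triangulation, and the identification of the isomorphism with $\Xi_*$ are Theorems 4.14, 1.7 and 4.16 of [WWY]. The authors note that the textbook proof for ordinary homology does not carry over, because quotient spaces have no natural weights. Their proof uses:

- weighted barycentric subdivision and a weighted small-chains theorem;
- weighted homotopy invariance and a computation for open stars;
- a generalized Mayer–Vietoris sequence and a Čech double complex;
- a zigzag through that double complex to identify $\Xi_*$.

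Earlier, the same authors proved independence of the triangulation for finite complexes by developing a weighted simplicial approximation theorem [WWY21]. I know of no other proofs in the literature.

### What is new

The contribution is the proof, which needs none of those constructions. It consists of one algebraic lemma and one prism operator. Beyond the long exact sequence of a mapping cone, it quotes only the following textbook fact, in which no weights appear.

**Fact** [H, Theorem 2.27]. *For every simplicial complex $L$ with ordered vertices, the map $\sigma\mapsto\chi_\sigma$ induces an isomorphism from the ordinary simplicial homology of $L$ to the ordinary singular homology of $|L|$.*

The new step is to give each *ordinary* singular simplex a canonical weight, the lcm of $\lambda$ on its image, and to compare both theories with this complex on each sublevel set. The divisibility hypothesis of [WWY] then drops out of (a). That extension could also be deduced from [WWY] and the subdivision invariance of cellular cosheaf homology (see [C]).

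The individual tools are known. Diagonal rescaling of weighted simplicial chains appears in Bura–He–Reidys [BHR] and Li–Reidys [LR, §2]. The induction in the lemma is the usual acyclic carrier argument [M, §13]. The lemma is an analogue of the principle that an equivariant map which is a homology isomorphism on all fixed-point sets induces an isomorphism in Bredon's equivariant theory [B].

## 2. The rescaling lemma

Consider free abelian groups with a given basis, each basis element $s$ having a weight $w(s)\in P$. For such a group $A$ and $d\in P$, let $A^d$ be the span of the basis elements whose weight divides $d$.

Call a homomorphism $f:A\to B$ *filtered* if $f(A^d)\subseteq B^d$ for all $d$. Equivalently, the expansion $f(s)=\sum_t f_{ts}\,t$ involves only basis elements $t$ with $w(t)\mid w(s)$. In that case the *rescaled* map

$$\widehat f(s)=\sum_t \frac{w(s)}{w(t)}\,f_{ts}\,t$$

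has integer coefficients. Over $\mathbb Q$, rescaling is conjugation by the diagonal maps $s\mapsto w(s)s$. Therefore **rescaling preserves sums, composites and identity maps**.

A *filtered complex* is a nonnegatively graded chain complex $(A,\partial)$ of such groups, with $\partial$ filtered. Each $A^d$ is then a subcomplex, and $\widehat A=(A,\widehat\partial)$ is again a chain complex.

**Lemma.** *Let $f:A\to B$ be a filtered chain map of filtered complexes. If $f:A^d\to B^d$ is a homology isomorphism for every $d\in P$, then $\widehat f:\widehat A\to\widehat B$ is a chain homotopy equivalence.*

*Proof.* Let $M$ be the mapping cone of $f$:

$$M_n=A_{n-1}\oplus B_n,\qquad \partial(a,b)=(-\partial a,\ fa+\partial b).$$

It is a filtered complex, with the bases and weights of $A$ and $B$. Each $M^d$ is the cone of $A^d\to B^d$, so it has zero homology.

We construct filtered maps $h:M_n\to M_{n+1}$ with $\partial h+h\partial=1$ by induction on $n$, starting with $h=0$ for $n<0$. Let $s\in M_n$ be a basis element of weight $d$. By induction, $z=s-h\partial s$ lies in $M^d$, and

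$$\partial z=(1-\partial h)\partial s=h\partial\partial s=0.$$

So $z=\partial c$ for some $c\in M^d_{n+1}$. Setting $h(s)=c$ completes the induction.

Rescaling gives $\widehat\partial\,\widehat h+\widehat h\,\widehat\partial=1$. Thus $\widehat M$, which is the cone of $\widehat f$, is contractible, and so $\widehat f$ is a chain homotopy equivalence. Explicitly, write $\widehat h(a,b)=(pa+gb,\ qa+rb)$. The contraction identity gives

$$g\widehat\partial=\widehat\partial g,\qquad g\widehat f-1=\widehat\partial p+p\widehat\partial,\qquad 1-\widehat fg=\widehat\partial r+r\widehat\partial. \qquad\blacksquare$$

## 3. Proof of the theorem

For $d\in P$, let

$$K_d=\{\sigma\in K:\ \mu(\sigma)\mid d\},\qquad X_d=\{x\in X:\ \lambda(x)\mid d\}.$$

Then $K_d$ is a subcomplex of $K$, and $X_d=|K_d|$.

We use three filtered complexes, each with the **ordinary** boundary $\partial=\sum_j(-1)^j\partial_j$.

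- $C$ has as basis the simplices of $K$, with weights $\mu$. Thus $C^d$ is the ordinary simplicial chain complex of $K_d$.
- $S$ has as basis the ordinary singular simplices $\theta:\Delta^n\to X$, with weights $w(\theta)=\operatorname{lcm}\lambda(\theta(\Delta^n))$. The lcm exists because a compact set meets only finitely many open simplices. We have $w(\theta)\mid d$ exactly when $\theta$ maps into $X_d$. Thus $S^d$ is the ordinary singular chain complex of $X_d$.
- $W$ has as basis the weighted singular simplices, with their weights. Thus $W^d$ is spanned by those whose labels all divide $d$.

By (1), $\widehat C$ is the weighted simplicial chain complex and $\widehat W$ is the weighted singular chain complex. Consider the chain maps

$$C\xrightarrow{\ \chi\ }S\xleftarrow{\ \pi\ }W,\qquad \chi(\sigma)=\chi_\sigma,\qquad \pi(\theta;a_0,\dots,a_n)=\theta .$$

The map $\chi$ is filtered because $|K_d|=X_d$, and $\pi$ is filtered by (2). We check that both satisfy the hypothesis of the Lemma. Fix $d\in P$.

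**Step 1: $\chi:C^d\to S^d$ is a homology isomorphism.** This is the Fact, applied to $K_d$.

**Step 2: $\pi:W^d\to S^d$ is a homology isomorphism.** Define a chain map $\iota:S^d\to W^d$ by $\iota(\theta)=(\theta;d,\dots,d)$. Then $\pi\iota=1$. We obtain a homotopy between $\iota\pi$ and $1$ by raising the labels to $d$ one at a time.

For $s=(\theta;a_0,\dots,a_n)$ in $W^d$ and $0\le i\le n$, put

$$D_is=(\theta\circ\eta_i;\ a_0,\dots,a_i,d,\dots,d),$$

where $\eta_i:\Delta^{n+1}\to\Delta^n$ is the affine map sending the vertices, in order, to $e_0,\dots,e_i,e_i,\dots,e_n$.

The labels of $D_is$ are pairwise comparable and divide $d$. To check (2), let $t\in\Delta^{n+1}$. If $t_j>0$ for some $j>i$, the right side of (2) is $d$, and $\theta$ maps into $X_d$. Otherwise $\eta_i(t)=(t_0,\dots,t_i,0,\dots,0)$, and the condition is (2) for $s$ at that point. Hence $D_is\in W^d_{n+1}$.

The operator $D=\sum_i(-1)^iD_i$ is the usual prism operator (compare [H, proof of Theorem 2.10]). Directly from the definition,

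$$\partial_jD_i=D_{i-1}\partial_j\quad(j<i),\qquad\qquad \partial_jD_i=D_i\partial_{j-1}\quad(j>i+1),$$

so these terms of $\partial Ds$ cancel $D\partial s$. The remaining terms, with $j=i$ and $j=i+1$, telescope:

$$(\partial D+D\partial)s=\sum_{i=0}^n\Big[(\theta;a_0,\dots,a_{i-1},d,\dots,d)-(\theta;a_0,\dots,a_i,d,\dots,d)\Big]=\iota\pi s-s .$$

This proves Step 2.

**Conclusion.** By the Lemma, both maps in

$$\widehat C\xrightarrow{\ \widehat\chi\ }\widehat S\xleftarrow{\ \widehat\pi\ }\widehat W$$

are chain homotopy equivalences. This proves (a).

If $(K,\mu)$ is divisibly weighted, then $\Xi(\sigma)$ satisfies (2), with both sides equal. The map $\Xi:C\to W$ commutes with faces and preserves weights, so it is a filtered chain map with $\widehat\Xi=\Xi$. Rescaling $\pi\Xi=\chi$ gives $\widehat\pi\,\Xi=\widehat\chi$. Since $\widehat\pi$ and $\widehat\chi$ are chain homotopy equivalences, so is $\Xi:\widehat C\to\widehat W$. This proves (b). $\blacksquare$

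## 4. Remarks

**1. Independence of the triangulation needs only the Lemma and Step 1.** Indeed, $\widehat S$ is defined from $(X,\lambda)$ alone. We fixed the type throughout, but this loses nothing. If an integer-valued $\lambda$ has triangulations of both types, then $\lambda(x)\mid\lambda(y)$ and $\lambda(y)\mid\lambda(x)$ for all $y$ near $x$. So $\lambda$ is locally constant, and both triangulations compute the ordinary homology of $X$.

**2. Coefficients.** Chain homotopy equivalences are preserved by $-\otimes G$ and $\operatorname{Hom}(-,G)$. The theorem therefore holds for homology and cohomology with coefficients in any abelian group $G$.

**3. Homotopy invariance.** Let $f:(X,\lambda)\to(X',\lambda')$ be W-continuous, meaning continuous with $\lambda'(f(x))\mid\lambda(x)$ for all $x$. Suppose each restriction $X_d\to X'_d$ is an isomorphism on ordinary homology. Then $f$ induces an isomorphism on $\mathcal H^W_*$. To see this, note that $(\theta;a_0,\dots,a_n)\mapsto(f\theta;a_0,\dots,a_n)$ preserves weights and commutes with $\pi$. By Step 2 it is a homology isomorphism $W^d\to W'^{\,d}$ for every $d$, and the Lemma applies. This includes the invariance under W-homotopy equivalences proved in [WWY], since these restrict to homotopy equivalences $X_d\to X'_d$.
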